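\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\varepsilon}
\newcommand{\MST}[1]{|{\rm MST}(#1)|}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{The Maximum Euclidean MST-ratio of Arbitrary Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a coloring of a finite set $A\subseteq\R^d$, the \emph{MST-ratio} compares the total length of the minimum spanning trees of the color classes with the length of the minimum spanning tree of $A$.
For every $A$, we determine how much length a coloring can gain, up to constant factors and an additive term for the most isolated point.
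With two colors, the gain is the length of the shortest network that meets all nearest-neighbor balls.
It follows that the inf-max of the MST-ratio over Delone sets with parameter $\Delta$ is $1+\Theta(1/\log\Delta)$, so the bound of $1.25$ for planar lattices has no analogue for periodic sets.
We find the corresponding sharp order for any number of colors.
We also prove that the maximum MST-ratio is NP-hard to compute in the plane, has a polynomial-time approximation scheme in fixed dimension, and for random planar points converges to a constant strictly larger than $\sqrt2$.
\end{abstract}

\section{Introduction}

Chromatic persistent homology \cite{CDES23} quantifies how thoroughly the colors of a point set are interspersed, or \emph{mingle}.
In degree zero, the resulting numbers can be read off minimum spanning trees; see Appendix~\ref{app}.
This led Cultrera di Montesano, Draganov, Edelsbrunner and Saghafian \cite{CDES24} to the following notion, which we state for any dimension and number of colors.

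\begin{definition}
Write $\MST{X}$ for the length of a Euclidean minimum spanning tree of a finite set $X$, which is $0$ if $\#X\le1$.
A \emph{$k$-coloring} of $A\subseteq\R^d$ is a partition into possibly empty classes $B_1,\dots,B_k$.
Its \emph{length} is $\sum_i\MST{B_i}$, and its \emph{MST-ratio} is this length divided by $\MST{A}$.
With $M_k(A)$ the largest length of a $k$-coloring, the \emph{maximum MST-ratio} and the \emph{gain} of $A$ are
\begin{align}
\mu_k(A)=M_k(A)/\MST{A}\qquad\text{and}\qquad G_k(A)=M_k(A)-\MST{A}.
\end{align}
\end{definition}

An observed ratio is hard to interpret without knowing the largest ratio the same points admit, and this has been understood only for special sets.
The main theorem of \cite{CDES24} is that the inf-max over planar lattices is $1.25$, and that paper asks about periodic and Delone sets, more colors, higher dimensions, random sets, and computational complexity.
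Dumitrescu, Pach and T\'oth \cite{DPT23} prove $\mu_2\ge1+1/(11(2\Delta+1)^2)$ for large planar sets of spread at most $\Delta\sqrt n$, and $\mu_2\geq\sqrt2-o(1)$ for uniformly random points in the square.
They close with three problems: which sets have $\mu_2$ bounded away from $1$, whether $\mu_2$ can be computed efficiently, and whether $\sqrt2$ is tight.
Jabal Ameli, Motiei and Saghafian \cite{JMS24} give constant-factor approximations, prove NP-hardness when $d$ is part of the input, and conjecture it for $d=2,3$.
The general upper bound in the plane is two over the Steiner ratio \cite{CDES24}, which equals $4/\sqrt3$ by the recent proofs of the Gilbert--Pollak conjecture \cite{Bar26,Zen26}.

\smallskip
Our main result expresses the gain of an arbitrary set by a quantity that does not involve colorings (Theorem~\ref{thm:main} in Section~\ref{sec:finite}).
Surround each point by the ball that reaches to its nearest neighbor.
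It is shown in \cite{DPT23} that $\mu_2>1$ if two of these balls are disjoint.
We prove a quantitative version together with its converse: up to constant factors and the largest radius, $G_2$ is the length of the shortest network that meets all the balls.
For $k$ colors, the same holds with a network that costs $k-1$ per unit length and may miss balls at a penalty.
This answers the first problem of \cite{DPT23}.

One might expect that $\mu_2$ can be close to $1$ only if a few long edges dominate the tree.
This is not so, and the centers of the Ford circles are a counterexample.
We show that the inf-max over Delone sets, over periodic Delone sets, and over dense sets with parameter $\Delta$ is
\[
1+\Theta\Big(\min\big\{k/\log\Delta,\ (k/\log\Delta)^{1/d}\big\}\Big),
\]
with constants that depend only on $d$ (Theorem~\ref{thm:delone} in Section~\ref{sec:delone}).
For $d=k=2$, this replaces $\Delta^{-2}$ in the bound of \cite{DPT23} by the optimal $1/\log\Delta$.

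The other two problems are settled by separate arguments.
We prove the hardness conjecture of \cite{JMS24} and complement it with an approximation scheme (Theorem~\ref{thm:complexity} in Section~\ref{sec:complexity}).
For random points, $\mu_k$ converges to a constant strictly larger than $k^{1/d}$ (Theorem~\ref{thm:random} in Section~\ref{sec:random}).

\section{The Gain of a Finite Set}
\label{sec:finite}

Throughout, $d\ge2$, the set $A\subseteq\R^d$ has $n\ge2$ points, and $L=\MST{A}$.
We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ that depends only on $d$.
A \emph{network} is a non-empty connected union of finitely many segments, possibly a single point, and $|\Gamma|$ is its length.

\begin{definition}
For $x\in A$, let $r(x)$ be the distance to the nearest other point of $A$, and let $D(x)$ be the closed ball with center $x$ and radius $r(x)$.
Set $\rho=\max_x r(x)$.
Writing $\gap(x,\Gamma)=\max\{0,\dist(x,\Gamma)-r(x)\}$ for the distance between $D(x)$ and a network $\Gamma$, we define
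\begin{align}
\tau_k(A)=\inf_\Gamma\Big[(k-1)|\Gamma|+\sum\nolimits_{x\in A}\gap(x,\Gamma)\Big].
\end{align}
\end{definition}

Each gap can be closed with a segment of the same length, so $\tau_2(A)$ is the length of the shortest network that meets all balls $D(x)$.

\begin{theorem}
\label{thm:main}
For every $k\ge2$ and every set $A\subseteq\R^d$ of $n\ge2k$ points,
\[
G_k(A)\lesssim\tau_k(A)+k\rho\qquad\text{and}\qquad\tau_k(A)\lesssim G_k(A)+k\rho .
\]
\end{theorem}

Thus, among sets with $\rho=o(L)$, the ratio $\mu_2$ stays away from $1$ iff $\tau_2$ is at least a constant fraction of $L$.
Some additive term is necessary.
For a unit regular hexagon with two points that approach its center, $\tau_2$ tends to $0$, while putting every other vertex in a class of its own color gains nearly $2\sqrt3-3$.
After two preparatory subsections, we prove the two inequalities as Claims~\ref{clm:upper} and \ref{clm:lower}.

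\subsection{Gain and Surplus}

For a finite set $X\neq\emptyset$, let $\beta(X,s)$ be the number of components of the graph that joins points of $X$ at distance at most $s$.
By Kruskal's algorithm, these are also the components of the minimum spanning tree after deleting the edges longer than $s$.
Hence,
\begin{align}
\MST{X}=\int_0^\infty(\beta(X,s)-1)\,ds. \label{eq:integral}
\end{align}
The \emph{surplus} of $X\subseteq A$ is $e(X)=\MST{X}-\sum_{x\in X}r(x)$, in which the radii always refer to $A$.
If we root the tree, every vertex $x$ other than the root has a parent at distance at least $r(x)$.
Therefore,
\begin{align}
e(X)\ge-\rho\quad\text{for all }X\subseteq A. \label{eq:surplus}
\end{align}

\begin{lemma}
\label{lem:surplus}
The maximum of $\sum_i e(B_i)$ over all $k$-colorings lies between $G_k(A)-\rho$ and $2G_k(A)$.
\end{lemma}
\begin{proof}
The maximum equals $G_k(A)+e(A)$, so by \eqref{eq:surplus} it suffices to show $e(A)\le G_2(A)$.
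Color $A$ so that every edge of a minimum spanning tree joins $B_1$ to $B_2$.
At scale $s$, every component of $A$ contains both colors, unless it is a single point $x$ with $r(x)>s$.
Hence $\beta(B_1,s)+\beta(B_2,s)\ge2\beta(A,s)-\#\{x\mid r(x)>s\}$.
Subtracting $2$ and integrating gives $M_2(A)\ge2L-\sum_xr(x)=L+e(A)$.
\end{proof}

\subsection{Packing of Nearest-neighbor Balls}

No ball $D(x)$ has another center in its interior, which limits how many can come close to one point.
The next lemma is a variant of a standard fact about the Besicovitch covering theorem and sphere-of-influence graphs \cite{FL94,GPS94}.

\begin{lemma}
\label{lem:packing}
For $p\in\R^d$ and $s,\lambda>0$, at most $2(2\lambda+3)^d$ points $x\in A$ satisfy both $r(x)\ge s$ and $\|x-p\|\le r(x)+\lambda s$.
\end{lemma}
\begin{proof}
Assume $p=0$ and set $R=(\lambda+1)s$.
By volume, the ball of radius $R$ holds at most $(2\lambda+3)^d$ points with pairwise distances at least $s$.
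This bounds the number of points in question with $\|x\|\le R$.
Project the others radially to the sphere of radius $R$.
For two of them, with $\|x\|\ge\|y\|>R$, the point $x'=x\|y\|/\|x\|$ satisfies
\[
\|x'-y\|\ge\|x-y\|-(\|x\|-\|y\|)\ge r(x)-\|x\|+\|y\|\ge\|y\|-\lambda s .
\]
Scaling by $R/\|y\|<1$ shows that the projections are at least $R-\lambda s=s$ apart, so the same bound applies to them.
\end{proof}

Set $\kappa=2\cdot5^d$ and sort the balls by non-increasing radius.
By Lemma~\ref{lem:packing} with $p=y$, $s=r(y)$, $\lambda=1$, each ball $D(y)$ meets fewer than $\kappa$ earlier ones.
We can therefore greedily split $A$ into $\kappa$ \emph{layers}, such that the balls in each layer are pairwise disjoint.

\subsection{Upper Bound for the Gain}

Suppose a network meets the balls of all points in $X$.
Using it as a backbone gives a Steiner tree in which $x$ pays $r(x)$.
The crux is to remove the Steiner points while keeping the coefficient of $r(x)$ exactly $1$.
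As in algorithms for touring disks \cite{DT15}, we start from a greedy independent set.

\begin{lemma}
\label{lem:backbone}
If a network $\Gamma$ meets $D(x)$ for all $x\in X\subseteq A$, then $e(X)\lesssim|\Gamma|+\rho$.
\end{lemma}
\begin{proof}
We may assume $X\ne\emptyset$.
Traverse all of $\Gamma$ by a unit-speed walk $\gamma\colon[0,T]\to\Gamma$ with $T=2|\Gamma|$, and choose $t_x$ with $\gamma(t_x)\in D(x)$.
Then
\begin{align}
\|x-y\|\le r(x)+r(y)+|t_x-t_y|\quad\text{for all }x,y\in X. \label{eq:walk}
\end{align}
Scan $X$ by non-decreasing radius, and make $x$ an \emph{anchor} if the interval $[t_x-r(x),t_x+r(x)]$ is disjoint from the intervals of all earlier anchors.
The intervals of the anchors are disjoint and lie in $[-\rho,T+\rho]$, so the sum $R$ of their radii is at most $|\Gamma|+\rho$.
By \eqref{eq:walk}, the path that visits the anchors in the order of their parameters has length at most $2R+T$.

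Attach every other point $x$ to an anchor $z$ that minimizes $|t_x-t_z|$.
This edge has length at most $r(x)+f(x)$, with $f(x)=r(z)+|t_x-t_z|$.
Since $x$ was rejected, some anchor $z'$ has $r(z')\le r(x)$ and $|t_x-t_{z'}|\le2r(x)$.
Hence $|t_x-t_z|\le2r(x)$, and either $z=z'$ or $r(z)\le|t_z-t_{z'}|\le4r(x)$.
In both cases, $f(x)\le6r(x)$.

Let $F_z$ be the largest $f(x)$ among the points attached to $z$, or $0$ if there are none.
It is at most $r(z)$ plus the length of the Voronoi interval of $t_z$ in $[0,T]$, so $\sum_zF_z\le R+T$.
Consider the points attached to $z$ with $F_z/2^{j+1}<f(x)\le F_z/2^j$, and set $s=F_z/(12\cdot2^j)$.
They satisfy $r(x)\ge s$ and $\|x-\gamma(t_z)\|\le r(x)+12s$, so there are at most $K=2\cdot27^d$ of them by Lemma~\ref{lem:packing}.
Summing over $j\ge0$ and over the anchors gives $\sum_xf(x)\le2K(R+T)$.
The path and the attached edges span $X$, and thus $e(X)\le(2K+1)(R+T)\le(2K+1)(3|\Gamma|+\rho)$.
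\end{proof}

\begin{claim}
\label{clm:upper}
$G_k(A)\lesssim\tau_k(A)+k\rho$.
\end{claim}
\begin{proof}
Fix a network $\Gamma$ and a coloring.
For each class $B_i$, extend $\Gamma$ by the segments that close the gaps of the points in $B_i$, and apply Lemma~\ref{lem:backbone}.
Summing over the classes gives $\sum_ie(B_i)\lesssim k|\Gamma|+\sum_x\gap(x,\Gamma)+k\rho$.
The claim follows from $k\le2(k-1)$ and Lemma~\ref{lem:surplus}.
\end{proof}

\subsection{Lower Bound for the Gain}

For $X\subseteq A$ non-empty, let $t(X)$ be the length of a shortest network that meets the balls of $X$, which exists by compactness.
Set $h(X)=\rho+\max_{Z\subseteq X}e(Z)$, noting that $h(X)\ge\rho$.
If $\#X\ge2$ and $x\in X$, we also set
\[
u_X(x)=\min_{y\in X\setminus\{x\}}\big(\|x-y\|+r(y)-r(x)\big)>0 .
\]
Any network that meets the balls of $X\setminus\{x\}$ leaves $x$ with a gap of at most $u_X(x)$.

\begin{lemma}
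\label{lem:trim}
If $\#X\ge2$, then $t(X)\le4\kappa\,h(X)$ and $\sum_{x\in X}u_X(x)\le5\kappa\,h(X)$.
\end{lemma}
\begin{proof}
Write $h=h(X)$.
Taking for $Z$ a farthest pair shows $\diam X\le2h$.
Let $Y$ be a non-empty intersection of $X$ with a layer, and root its minimum spanning tree at a point $o$.
For $y\ne o$ with parent $y'$, set $s(y)=\|y-y'\|-r(y)$.
Then $\sum_ys(y)=e(Y)+r(o)\le h$, and $s(y)\ge r(y')$ because the balls of $Y$ are disjoint.

For each childless vertex $y\ne o$, shorten its edge by $r(y)$, so that it ends on the boundary of $D(y)$.
Every other vertex $y\neq o$ has an edge of length $s(y)+r(y)$ to its parent, and $r(y)$ is at most the value of $s$ at a child of $y$.
We get a network of length at most $2h$ that contains $o$ and meets all balls of $Y$.
Connecting the at most $\kappa$ roots costs at most $2\kappa h$, which proves the first inequality.
The second follows from $u_X(y)\le s(y)+r(y')\le2s(y)$ for $y\ne o$, and $u_X(o)\le\diam X+\rho\le3h$.
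\end{proof}

To pass from one subset to $k$ colors, we adapt the sampling argument of Gupta, Kumar and Roughgarden for rent-or-buy network design \cite{GKR03}.

\begin{claim}
\label{clm:lower}
If $n\ge2k$, then $\tau_k(A)\le14\kappa\,(2G_k(A)+k\rho)$.
\end{claim}
\begin{proof}
Set $m=\lfloor n/(k-1)\rfloor\ge2$, so $n/m\le2(k-1)$.
Choose $k-1$ disjoint $m$-element subsets of $A$ uniformly at random.
In each, give a subset of maximum surplus its own color, and give all remaining points of $A$ the $k$-th color.
By \eqref{eq:surplus} and Lemma~\ref{lem:surplus}, the first $k-1$ surpluses add up to at most $2G_k(A)+\rho$.
A uniformly random $m$-element subset $X$ therefore satisfies
\begin{align}
(k-1)\,\E\,h(X)\le2G_k(A)+k\rho. \label{eq:sample}
\end{align}
Pick $x\in X$ uniformly and set $X'=X\setminus\{x\}$.
Given $X'$, the point $x$ is uniform in $A\setminus X'$.
Let $\Gamma$ be a shortest network for $X'$, chosen as a function of $X'$ alone.
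Then $|\Gamma|\le t(X)$, the points of $X'$ have no gap, and $\gap(x,\Gamma)\le u_X(x)$.
Hence,
\[
\tau_k(A)\le(k-1)\,\E\,t(X)+(n-m+1)\,\E\,u_X(x)
\le(k-1)\,\E\,t(X)+\frac nm\,\E\sum_{y\in X}u_X(y).
\]
By Lemma~\ref{lem:trim}, this is at most $14\kappa(k-1)\,\E\,h(X)$, and \eqref{eq:sample} completes the proof.
\end{proof}

\section{Dense Sets and Delone Sets}
\label{sec:delone}

We now use Theorem~\ref{thm:main} to find the sets that mingle least among those without arbitrarily tight clusters.

\begin{definition}
Suppose distinct points of a set are at least $1$ apart.
The set is \emph{$\Delta$-dense} if it has $n$ points and diameter at most $\Delta n^{1/d}$.
It is \emph{$\Delta$-Delone} if every point of $\R^d$ is within distance $\Delta$ of it.
A \emph{portion} of a Delone set is its intersection with a cube $[-t,t]^d$.
\end{definition}

\begin{theorem}
\label{thm:delone}
Let $k\ge2$, $\Delta\ge4\sqrt d$, and $\Phi(x)=\min\{x,x^{1/d}\}$.
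Every sufficiently large $\Delta$-dense set satisfies $\mu_k-1\gtrsim\Phi(k/\log\Delta)$.
Conversely, there is a periodic $\Delta$-Delone set whose sufficiently large portions satisfy $\mu_k-1\lesssim\Phi(k/\log\Delta)$.
\end{theorem}

A large portion of a $\Delta$-Delone set has at least $(t/4\Delta)^d$ points, so it is $8\sqrt d\Delta$-dense.
The bounds thus match for Delone sets and, if $\Delta\ge32d$, for dense sets.
The upper bound covers all colorings of each portion, so it also applies if one fixes a coloring of the infinite set, as in \cite{CDES24}.
In particular, the inf-max over all periodic sets is $1$.

\subsection{Lower Bound for Inf-Max}

Only $O(\log\Delta)$ scales matter for a dense set, and at each of them a short network is close to few components.

\begin{claim}
Every sufficiently large $\Delta$-dense set satisfies $G_k(A)\gtrsim\Phi(k/\log\Delta)\,L$.
\end{claim}
\begin{proof}
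We have $L\ge n-1$ and $\rho\le\diam A=o(L)$.
Choose a representative in each component at scale $s$.
Representatives are more than $s$ apart, so $\beta(A,s)-1\le(3\diam A/s)^d$.
With $m=\lceil\log_2(36\Delta^2)\rceil$, the scales $s\ge2^m$ therefore contribute at most $n/4\le L/2$ to \eqref{eq:integral}.
Setting $s_j=2^{j-1}$ and noting $\beta(A,s_0)=n$, we get $L\le4\sum_{j=0}^ms_j\beta(A,s_j)$.

Let $W=\tau_k(A)+\rho+1$, and choose $\Gamma$ within $1$ of the infimum that defines $\tau_k(A)$.
Then $|\Gamma|\le2W/k$, and $\sum_x\dist(x,\Gamma)\le W+L$ by \eqref{eq:surplus}.
For $\theta\ge1$, we can cover $\Gamma$ with at most $1+2|\Gamma|/(\theta s)$ balls of radius $\theta s$.
After doubling its radius, each ball contains at most $(5\theta)^d$ representatives at scale $s$.
This counts the representatives within distance $\theta s$ of $\Gamma$.
For the others, we use that the $s_j$ with $\theta s_j<\dist(x,\Gamma)$ add up to at most $2\dist(x,\Gamma)/\theta$.
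Altogether,
\[
L\le4(5\theta)^d\Big[2^m+\frac{4(m+1)W}{k\theta}\Big]+\frac{8(W+L)}\theta .
\]
Take $\theta=16\max\{1,(k/m)^{1/d}\}$ and move $8L/\theta\le L/2$ to the left.
This gives $L\lesssim\theta^d2^m+W/\Phi(k/m)$.
The first term does not depend on $n$, so $W\gtrsim\Phi(k/m)L$ for large $n$.
Now apply Claim~\ref{clm:lower}.
\end{proof}

\subsection{Upper Bound for Inf-Max}

We place points at many scales along parallel lines, so that every scale adds to $L$ while one network serves them all.
Multi-scale sets along a line are also behind the lower bound for on-line Steiner trees in \cite{AA93}.
For few colors, the balls have to reach the line, which we arrange with Ford circles \cite{For38}.

\begin{claim}
There is a periodic $\Delta$-Delone set whose large portions satisfy $G_k\lesssim\Phi(k/\log\Delta)\,L$.
\end{claim}
\begin{proof}
We describe two sets, each built around a periodic family of lines parallel to the first axis.
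For a portion, $\Gamma$ consists of the pieces of these lines in a slightly larger cube, connected within one facet at cost $O(t^{d-1})$.
This cost, the other boundary effects, and $k\rho$ are all $o(t^d)$, and passing to a portion does not decrease any radius.
By Claim~\ref{clm:upper} and $L\ge\sum_xr(x)-\rho$, it therefore suffices to compare $k|\Gamma|+\sum_x\gap(x,\Gamma)$ with $\sum_xr(x)$ per unit length of line.
Set $m=\lfloor\log_2(\Delta/\sqrt d)\rfloor\ge2$.

\smallskip
\emph{Case $k<m$.}
Let $Q=\lfloor(\Delta/\sqrt d)^{1/2}\rfloor\ge2$.
For each reduced fraction $p/q$ with $1\le q\le Q$, take the point $(p/q,h_q,0,\dots,0)$ with $h_q=1/(2q^2)$.
Translate these points and the first axis by $\{0\}\times\Z^{d-1}$.
Two points along the same line have squared distance at least
\[
\frac1{(qq')^2}+(h_q-h_{q'})^2=(h_q+h_{q'})^2,
\]
and points along different lines are at least $1/2$ apart.
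So every radius is at least the distance $h_q$ to the line, and all gaps vanish.
Per unit length, the radii add up to at least $\sum_{q\le Q}\varphi(q)/(2q^2)\gtrsim\log Q\gtrsim m$, where $\varphi$ is Euler's function.
Hence $G_k/L\lesssim k/m$.
The set contains a translate of $\Z^d$, so scaling by $2Q^2$ makes it $\Delta$-Delone.

\smallskip
\emph{Case $k\ge m$.}
Let $\theta=\lceil(k/m)^{1/d}\rceil$, use the lines $\R\times(2^{m+1}\theta\,\Z)^{d-1}$, and let $\delta(x)\le2^m\theta$ be the $\ell_\infty$-distance from $x$ to their union.
Take all points $x\in2^j\Z^d$ with $\delta(x)\le2^j\theta$, for $0\le j\le m$.
This set lies between $2^m\Z^d$ and $\Z^d$, so it is $\Delta$-Delone.
The \emph{level} of one of its points is the smallest $j\ge0$ with $\delta(x)\le2^j\theta$, and points of level $j$ belong to $2^j\Z^d$.

A point $x$ of level $j$ has $r(x)\ge2^{j-2}$.
This is clear for $j\le2$.
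Otherwise, the points of level at least $j-1$ lie in $2^{j-1}\Z^d$, and $\delta$ is smaller by at least $2^{j-2}$ at all other points.
Per unit length, level $j$ has at most $2^{-j}(2\theta+1)^{d-1}$ points, and at least $2^{-j}\theta^{d-1}$ if $j<m$.
So the radii add up to at least $m\theta^{d-1}/4$, and the gaps, each at most $\sqrt d\,2^j\theta$, add up to $O(m\theta^d)$.
Since $k\le m\theta^d$, we get $G_k/L\lesssim\theta\le2(k/m)^{1/d}$.
\end{proof}

\section{Computing the Maximum}
\label{sec:complexity}

The denominator of the MST-ratio does not depend on the coloring, so the task is to find a longest coloring.

\begin{theorem}
\label{thm:complexity}
Maximizing the MST-ratio is NP-hard for $d=k=2$, even for integer coordinates bounded by a polynomial in $n$.
For fixed $d$, $k$ and $\ee>0$, a randomized real-RAM algorithm with polynomial expected running time always returns a coloring with MST-ratio at least $\mu_k(A)-\ee$.
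\end{theorem}

\subsection{Hardness in the Plane}

We replace each vertex of a slightly distorted square grid by two nearby \emph{twins}.
A longest coloring has to separate all twins, and the choice of the red twin acts as a Boolean variable.

\begin{lemma}
\label{lem:grid}
Let $V=\{0,\dots,4N\}^2$ and $\nu=\#V$.
Then $\MST{V}=\nu-1$, and $\MST{U}\le\nu-\frac32$ for every proper subset $U\subset V$.
\end{lemma}
\begin{proof}
Let $v\in V\setminus U$.
Some Hamiltonian path of the grid turns or ends at $v$.
If $v$ is in the first or last column, snake through the rows.
Otherwise do the same, but traverse the row of $v$ and an adjacent row together, one column at a time; this fits because the number of columns is odd.
Short-cutting the path to $U$ saves at least $2-\sqrt2>\frac12$.
\end{proof}

\begin{claim}
\label{clm:hard}
From a simple graph on the vertices $1,\dots,N$, one can compute in polynomial time an integer $L_0$ and a set $A\subseteq\Z^2$ with coordinates $O(N^{15})$, such that $0\le M_2(A)-(L_0-4u)\le\frac12$.
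Here $u$ is the number of edges not cut by a maximum cut.
\end{claim}

Computing $u$ is NP-hard \cite{GJS76}, so this implies the first part of Theorem~\ref{thm:complexity}.

\begin{proof}
\emph{Construction.}
The \emph{frame} consists of the vertices of $V$ with a coordinate divisible by $4$.
The remaining vertices form $N^2$ \emph{islands} of size $3\times3$, and island $(i,j)$ has center $(4i-2,4j-2)$.
Each island has four \emph{ports}: the grid edges from the midpoints of its sides (the \emph{inner ends}) to the frame (the \emph{outer ends}).
Adjacent islands share an outer end.
Fix a spanning tree of grid edges in the frame and in each island.
Give their edges class $0$, the ports class $1$, and all other grid edges class $2$.
Let the first coordinate of $b(v)\in\Z^2$ be the sum of classes of the edges left of $v$ in its row, and let the second be the sum for the edges below $v$ in its column.

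Set $J_{ii}=N^2$, $J_{ij}=-1$ if $ij$ is an edge of the graph, and $J_{ij}=0$ otherwise.
With $K=100N^2$ and $\Lambda=K^7$, the set $A$ consists of the twins $\Lambda v+K^2b(v)\pm a(v)$, for $v\in V$.
At the ports of island $(i,j)$, the vectors $a(v)$ are
\[
\begin{array}{l|cc}
&\text{outer end}&\text{inner end}\\\hline
\text{horizontal port}&(K,0)&(2K+|J_{ij}|,0)\\
\text{vertical port}&(0,2K)&(0,K+J_{ij})
\end{array}
\]
and $a(v)=(1,0)$ at all other vertices.
Then $\|a(v)\|\le3K$, both twins are within $K^3/2$ of $\Lambda v$, and $2\nu\le K/2$.
Set $L_0=2(\nu-1)\Lambda+2N^2K^2$.

\smallskip
\emph{Colorings that do not separate all twins.}
One color misses a vertex of $V$.
By Lemma~\ref{lem:grid}, the length of the coloring is at most $(2\nu-\frac52)\Lambda+2\nu K^3<L_0-2N^2$.

\smallskip
\emph{Colorings that separate all twins.}
Each color forms a distorted copy of the grid.
The red copy of a grid edge of class $w$ has component $\Lambda+wK^2+f$ in the direction of the edge, where $f$ comes from the vectors $a(v)$ and $|f|\le6K$.
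For the blue copy, $f$ changes sign.
The orthogonal component is at most $K^3$, so it adds at most $1/K$ to the length.
All other distances within a color exceed $1.4\Lambda$.
Kruskal's algorithm thus picks all edges of class $0$ and the shortest port of each island.

The terms $f$ of the class $0$ edges cancel between red and blue.
At an island, red pays the minimum of $f$ over the four ports, and blue pays minus the maximum.
Call the maximum minus the minimum the \emph{penalty} of the island.
The length of the coloring is $L_0$ minus the total penalty, plus an error between $0$ and $2\nu/K\le\frac12$.
Since $4u<2N^2$, it remains to show that the least total penalty is $4u$.

\smallskip
\emph{Penalties.}
Give an end of a port the sign $+1$ if its red twin lengthens the port, and $-1$ otherwise.
With outer sign $s$ and inner sign $t'$, a horizontal port has $f=Ks+(2K+|J_{ij}|)t'$.
With outer sign $t$ and inner sign $s'$, a vertical port has $f=2Kt+(K+J_{ij})s'$.
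The number $s+2t'$ determines both signs.
So the penalty is at least $2K-2N^2>2N^2$, unless both horizontal ports have the same $s$, both vertical ports have the same $t$, and all inner signs satisfy $s'=s$ and $t'=t$.
In this \emph{consistent} case, the penalty is $\big||J_{ij}|t-J_{ij}s\big|$, which is $2|J_{ij}|$ if $stJ_{ij}<0$, and $0$ otherwise.

A shared outer end has opposite signs for its two islands.
The colorings in which all islands are consistent are thus those in which island $(i,j)$ has $s=(-1)^{i+j}s_j$ and $t=(-1)^{i+j}t_i$, for arbitrary signs $s_1,\dots,s_N,t_1,\dots,t_N$.
If $s_i\ne t_i$ for some $i$, then island $(i,i)$ has penalty $2N^2$.
Otherwise, the total penalty is $4$ times the number of edges $ij$ with $s_i=s_j$, whose minimum is $4u$.
\end{proof}

\subsection{Approximation in Fixed Dimension}

We estimate tree lengths by counting components at geometrically spaced scales, as in \cite{CRT05}, and optimize over the randomly shifted quadtree of Arora \cite{Aro98}.
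Following Rao and Smith \cite{RS98}, the error is charged to a light spanner, which here makes it small for all colorings at once.
We use the following fact \cite{NS07}: one can compute in polynomial time a straight-line graph $H$ on $A$ with $|H|\lesssim L$, in which any two points $x,y\in A$ are joined by a path of length at most $2\|x-y\|$.
Below, $K_1,K_2,K_3$ depend only on $d$ and $\ee<1$.

\begin{claim}
For fixed $d,k,\ee$, a coloring of length at least $M_k(A)-O(k\ee L)$ can be found in polynomial expected time.
\end{claim}
\begin{proof}
\emph{Discretization.}
Let $s_j=(1+\ee)^j\ee\diam(A)/n$, for the $O(\log n)$ indices $j\ge0$ with $s_j<\diam A$.
Let $\sigma_j$ be the largest power of $2$ that is at most $\ee s_j/\sqrt d$.
Use nested grids of half-open \emph{dyadic} cubes, with sides from $\sigma_0$ up to the first power of $2$ above $\diam A$, all shifted by one vector chosen uniformly in a largest cube.
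The graph $H_j$ has the cubes of side $\sigma_j$ that meet $A$ as vertices, and joins two if they contain points of $A$ at distance at most $s_j$.
Its degrees are bounded in terms of $d$ and $\ee$.

For $X\subseteq A$ non-empty, let $c_j(X)$ be the number of components of the subgraph induced by the cubes that meet $X$.
Then $\beta(X,(1+2\ee)s_j)\le c_j(X)\le\beta(X,s_j)$.
Set $\Psi(X)=\sum_j\ee s_j(c_j(X)-1)$ and $\Psi(\emptyset)=0$.
Comparing with \eqref{eq:integral} gives
\[
\frac{\MST{X}-3\ee L}{1+2\ee}\le\Psi(X)\le(1+\ee)\MST{X}.
\]
Short-cutting a tour of $A$ shows $\MST{X}\le2L$, so $\Psi(X)=\MST{X}\pm O(\ee L)$.

\smallskip
\emph{Pruning.}
Almost surely, $H$ meets the facets of dyadic cubes transversally and only in their relative interiors.
For a facet $F$ of side $\ell\ge\sigma$, let $n_\sigma(F)$ be the number of $(d-1)$-dimensional dyadic cubes of side $\sigma$ in $F$ that meet $H$.
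Call an edge of $H_j$ \emph{near} $F$ if one of its cubes is within distance $2s_j$ of $H\cap F$.
There are at most $K_1n_{\sigma_j}(F)$ such edges.
By the spanner property, every edge of $H_j$ that leaves a dyadic cube of side at least $\sigma_j$ is near one of its facets.

For a constant $m\ge1$ to be chosen, call $(F,\sigma)$ \emph{crowded} if $n_\sigma(F)>m$.
Whenever $(F,\sigma_j)$ is crowded, delete all edges of $H_j$ near $F$.
Afterwards, at most $2dK_1m$ edges of each $H_j$ leave any dyadic cube of side at least $\sigma_j$.
Deleting an edge adds at most one component to any induced subgraph.
So, for all $X$ simultaneously, $\Psi(X)$ grows by at most
\[
\Xi=K_2\sum_{(F,\sigma)\text{ crowded}}\sigma\,n_\sigma(F).
\]

\smallskip
\emph{The expected value of $\Xi$.}
Consider the facets orthogonal to one axis, and condition on the other coordinates of the shift.
This fixes the dyadic subdivision of every hyperplane orthogonal to the axis.
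Let $P_y$ be the intersection of $H$ with the hyperplane at position $y$, so $\int\#P_y\,dy\le|H|$.
The facets of side $\ell$ lie in hyperplanes whose positions form a uniformly shifted copy of $\ell\Z$.
The expected contribution of this axis to $\Xi/K_2$ is therefore
\begin{align}
\int\sum_{(F,\sigma)}\frac{\sigma}{\ell(F)}\,n_\sigma(F)\,dy, \label{eq:crowded}
\end{align}
where $F$ now ranges over all dyadic $(d-1)$-cubes in the hyperplane at $y$, and only pairs with $n_\sigma(F)>m$ are included.

For a dyadic $(d-1)$-cube $R$ that meets $P_y$, let $b(R)+1$ be the number of its children that do.
Then $\sum_Rb(R)\le\#P_y$, and $n_\sigma(F)-1$ is the sum of $b(R)$ over the $R\subseteq F$ with side larger than $\sigma$.
A crowded pair has $n_\sigma(F)\le2(n_\sigma(F)-1)$, and $\ell(F)/\sigma=2^q$ with $2^{q(d-1)}>m$.
For given $R$ and $q$, at most $q$ pairs $(F,\sigma)$ count $b(R)$.
Hence \eqref{eq:crowded} is at most $2|H|\sum_qq2^{-q}$, summed over all $q$ with $2^{q(d-1)}>m$.
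This tail tends to $0$ as $m$ grows, so a suitable $m=m(d,\ee)$ gives $\E\,\Xi\le\ee L$.
We redraw the shift until $\Xi\le2\ee L$, which takes at most two trials in expectation.

\smallskip
\emph{Dynamic programming.}
It remains to maximize $\sum_i\Psi(B_i)$ for the pruned graphs.
For a dyadic cube $Q$ and each $j$ with $\sigma_j$ at most the side of $Q$, call a vertex of $H_j$ in $Q$ \emph{exposed} if one of its edges leaves $Q$.
The \emph{signature} of a coloring of $A\cap Q$ records which colors occur.
For each color and each such $j$, it also records which exposed vertices contain the color, and which of these are connected inside $Q$ in the subgraph induced by the color.
The \emph{value} of the coloring counts the components of these subgraphs that have no exposed vertex, each with weight $\ee s_j$.

There are at most $K_3^{k\log n}$ signatures.
The signatures of the children of $Q$ determine the signature of $Q$, as well as the amount by which its value exceeds the sum of theirs.
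In a smallest cube, only the set of occurring colors matters.
We can thus compute the largest value for each signature bottom-up in polynomial time, treating the at most $2^d$ largest cubes that meet $A$ as children of a root.
At the root, $\sum_i\Psi(B_i)$ is the value minus $\sum_j\ee s_j$ times the number of occurring colors.
The maximizing coloring has length at least $M_k(A)-O(k\ee L)$.
\end{proof}

Rescaling $\ee$ gives the second part of Theorem~\ref{thm:complexity}.

\section{Random Sets}
\label{sec:random}

Let $A_n$ consist of the first $n$ points of an independent uniform sequence in $[0,1]^d$.
A random balanced coloring has MST-ratio $k^{1/d}+o(1)$, as observed for $k=2$ in \cite{DPT23,JMS24}.
The best coloring does strictly better.

\begin{theorem}
\label{thm:random}
For all $d,k\ge2$, there is a constant $\gamma_{d,k}>k^{1/d}$ such that $\mu_k(A_n)\to\gamma_{d,k}$ almost surely.
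\end{theorem}
\begin{proof}
We use a theorem of Rhee \cite{Rhe93}; see also \cite{Yuk98}.
Let $f\ge0$ be a function on finite sets that vanishes on $\emptyset$, is invariant under translation, and scales linearly.
Suppose that for some $C$ and all $X,Y\subseteq[0,1]^d$,
\[
f(X)\le\sum\nolimits_Qf(X\cap Q)+Cm^{d-1}\qquad\text{and}\qquad|f(X\cup Y)-f(X)|\le C(\#Y)^{1-1/d},
\]
where $Q$ ranges over the partition into $m^d$ congruent cubes.
Then $f(A_n)/n^{1-1/d}$ is bounded and converges almost surely to a constant.
The length of the minimum spanning tree satisfies these hypotheses, with a limit $b_1>0$ \cite{Yuk98}.
Applying the inequalities to each color class, after restricting or extending an optimal coloring, shows that $M_k$ satisfies them with constant $kC$.
Writing $b_k$ for its limit, we have $\mu_k(A_n)\to b_k/b_1$.

\smallskip
Now color the points independently and uniformly.
The expected length is $(k^{1/d}b_1+o(1))n^{1-1/d}$.
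Set $h=n^{-1/d}$ and pack $\Omega(n)$ disjoint balls of radius $2h$ into the cube.
Call such a ball, with center $z$, \emph{good} if
\begin{itemize}
\item exactly two points, $x$ and $y$, are closer than $h$ to $z$, and both have color $1$ and lie within $h/10$ of $z$;
\item every point of the sphere $S$ with center $z$ and radius $h$ is within $h/10$ of a point of color $2$.
\end{itemize}
After scaling by $1/h$, the colored points in the ball converge to a colored Poisson process, so the probability of being good tends to a positive constant.

In a good ball, change the color of $y$ to $2$.
The tree of $B_1$ loses at most $\|x-y\|\le h/5$.
For $s<0.9h$, the point $y$ is a new component of $B_2\cup\{y\}$.
For $s\ge0.9h$, it does not merge components of $B_2$.
Indeed, the points of $B_2$ within $h/10$ of $S$ are connected at scale $h/5$, because $S$ is connected.
Moreover, if $w\in B_2$ is within $s$ of $y$, then the segment $yw$ meets $S$ within $s-0.9h$ of $w$, so $w$ is within $s$ of one of those points.
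By \eqref{eq:integral}, the tree of $B_2$ gains at least $0.9h$.

The change does not affect which other balls are good, so we can make it in all of them.
This adds $\Omega(nh)=\Omega(n^{1-1/d})$ to the expected length, and hence $b_k>k^{1/d}b_1$.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:main} and \ref{thm:delone} determine orders of magnitude, with constants that we have not optimized and that depend exponentially on $d$.
Sharp constants remain open, as do the following questions.
\begin{itemize}
\item Does $(\mu_2-1)\log\Delta$, minimized over planar $\Delta$-Delone sets, converge as $\Delta\to\infty$? Is the exponential dependence on $d$ in Theorem~\ref{thm:main} necessary?
\item Is there an approximation scheme for the gain itself? Theorem~\ref{thm:complexity} has additive error $\ee L$, which exceeds the gain for sets like the Ford centers.
\item What is the value of $\gamma_{2,2}$, and how does $\gamma_{d,2}-1$ decay with the dimension?
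\item Is there a geometric quantity that plays the role of $\tau_2$ for mingling in homological degree $1$ and higher?
\end{itemize}

\appendix
\section{Connection to Chromatic Persistence}
\label{app}

Given two non-empty color classes, grow balls around the points of $B_1$, of $B_2$, and of $A$.
The inclusions induce a map from the direct sum of the $0$-th homology groups of the first two unions to that of the third.
Its kernel records the components that touch in $A$ but are separate within the colors.
By the appendix of \cite{CDES24}, the persistence diagram of this kernel has $1$-norm
\[
\tfrac12\big(\MST{B_1}+\MST{B_2}-\MST{A}\big)+\omega_0,
\]
where $\omega_0$ is the cut-off for the class that never dies.
Theorem~\ref{thm:main} thus says that, apart from the cut-off and an error of order $\rho$, the largest kernel norm over all bi-colorings of $A$ is within constant factors of the length of the shortest network that meets the nearest-neighbor balls.

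\end{document}
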